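\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Person}[1]{\textsc{#1}}
\newcommand{\Par}[1]{\bigbreak\centerline{\S.~#1.}\nobreak\bigskip}

\begin{document}

\begin{center}
{\Large\bf Every progression whose first term is prime to its difference
contains infinitely many primes:\\[2pt] a proof by one determinant.}\\[8pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

MSC-Class: 11N13; 11R18; 11C20

\bigskip

Anyone who sorts a table of primes by their remainders on division by a fixed
number $k$ will notice that, apart from the few which divide $k$, they spread
almost evenly over the remainders coprime to $k$, and that none of these
remainders ever drops out. The last of these observations is the theorem of
\Person{Dirichlet}~\cite{D}: ``If $a$ and $k$ are coprime positive integers,
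then the progression $a,\ a+k,\ a+2k,\dots$ contains infinitely many primes.''

His proof has often been shortened, but its plan has seldom been changed. One
constructs the characters modulo $k$, attaches a series to each, shows that
none of the series vanishes at $1$, and passes back from the series to the
primes. The nonvanishing comes either from function theory, by
\Person{Landau}'s method \cite{Ser,V}, or from real estimates, with one
argument for the complex characters and another for the real ones. The
simplest proof of the second kind known to me is that of
\Person{Shapiro}~\cite{Sh}, with \Person{Monsky}'s treatment of the real
characters~\cite{Mo}. \Person{Selberg}~\cite{Sel} dispensed with the complex
characters, at the price of a longer argument.

Another plan appeared in October 2026, in the proof by
\Person{OpenAI}~\cite{O} that there are no Landau--Siegel zeros (see also
\cite{B1}). There one forms a determinant of monomials in the conjugates of
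algebraic integers, makes it divisible by high powers of many primes by row
operations based on the Frobenius congruence, and compares this with its size.
I take this idea over, with the device of letting one conjugate carry nearly
all of the degree. Nor is it my discovery that the idea reaches progressions.
\Person{Banks} \cite[Theorem~1.4 and \S7]{B2} obtains from it lower bounds for
the primes with prescribed Frobenius elements in a Galois extension, and
discusses a sharper result for single conjugacy classes. Inequality
\eqref{final} below is a cyclotomic case of such bounds. The laborious step in
this plan is to find a determinant which is not zero. In \cite{O} this takes
an interpolation lemma and a greedy selection of rows.
\Person{Kerr}~\cite{K} uses a zero estimate of \Person{Masser} instead.
\Person{Granville}~\cite{G}, following \Person{Green}, \Person{van Dijk} and
\Person{Pollack}, introduces derivatives, counts the zeros of a polynomial
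modulo an auxiliary inert prime, and then selects a minor.

In the proof which follows this step takes two lines. The points are
prescribed by their residues modulo a prime $\ell\equiv1\pmod k$, so that the
matrix reduces to a Kronecker product of Vandermonde matrices. They are not
required to be small. Instead, the one residue which remains free is set equal
to zero, and this makes the norm of the determinant divisible by a high power
of $\ell$. The exponents run through a box, so that no weights are needed.
These choices are what I believe to be new. Simplicity is in the end a matter
of judgement, and my grounds for claiming it are these. There are no
characters, no Dirichlet series, and no estimates of \Person{Chebyshev} or
\Person{Mertens}; there is no zero estimate, no differentiation, and no
selection of rows or columns. What is used is the irreducibility of the
cyclotomic polynomial, \Person{Fermat}'s little theorem,
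\Person{Vandermonde}'s determinant, and the factorization of $m!$.

As the principle may be unfamiliar, I show it first for the difference $4$.
The general proof occupies \S\S.~2--5 and takes only inequality
\eqref{fact} from \S.~1. The last section, which the theorem does not need,
shows that the same determinant gives the equal distribution of the primes
among the classes.

\Par{1}

The letter $p$ will always denote a prime. For an integer $\ell\ge2$ we put
\[
 w=\sum_{0\le m<\ell}m=\frac{\ell(\ell-1)}2,\qquad
 w_p=\sum_{0\le m<\ell}\Bigl\lfloor\frac mp\Bigr\rfloor\le\frac wp .
\]
For $m<\ell$ the exponent of $p$ in $m!$ is
$\lfloor m/p\rfloor+\lfloor m/p^2\rfloor+\cdots\le\lfloor m/p\rfloor+2\ell/p^2$.
Since $\sum p^{-2}\log p$ converges and $\ell^m/m!\le\exp\ell$, we have
\[
 \sum_{p<\ell}\Bigl\lfloor\frac mp\Bigr\rfloor\log p
 \ \ge\ \log m!-O(\ell)\ \ge\ m\log\ell-O(\ell),
\]
and summation over $m$ gives
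\begin{equation}\label{fact}
 \sum_{p<\ell}w_p\log p\ \ge\ w\log\ell-O(\ell^2).
\end{equation}

Now let $\ell$ be an odd prime which divides a number $t^2+1$. Taking for $t$
a factorial, we see that $\ell$ may be as large as we please. For each
$u=0,1,\dots,\ell-1$ we determine $\theta_u=x+y\sqrt{-1}$, with integers
$0\le x,y<\ell$, by
\[
 x+ty\equiv u,\qquad x-ty\equiv0\pmod\ell,
\]
and we form
\[
 \Delta=\det\bigl(\theta_u^{\,m}\bigr)_{0\le m,u<\ell}
       =\prod_{u<v}(\theta_v-\theta_u).
\]
By the first congruence none of the $w$ factors is zero. By the second, the
norm of each is divisible by $\ell$, because
$x^2+y^2\equiv(x+ty)(x-ty)$. Hence $|\Delta|^2$ is a positive multiple of
$\ell^w$, and it is at most $(2\ell^2)^w$.

If $p\equiv1\pmod4$, then $\theta^p\equiv\theta\pmod p$ for every Gaussian
integer $\theta$. We write $m=ps+r$ with $0\le r<p$. By adding multiples of
earlier rows we may replace the row $\theta_u^{\,m}$ by
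$\theta_u^{\,r}(\theta_u^{\,p}-\theta_u)^s$, which is divisible by $p^s$. Thus
$p^{w_p}$ divides $\Delta$, and therefore
\[
 w\log\ell+2\sum_{p<\ell,\ p\equiv1\,(4)}w_p\log p\ \le\ w\log(2\ell^2).
\]
These primes can consequently supply only half of the amount which
\eqref{fact} demands. Since $w_p\le w/p$, it follows that
\[
 \sum_{p<\ell,\ p\equiv3\,(4)}\frac{\log p}p\ \ge\ \tfrac12\log\ell-O(1),
\]
so that there are infinitely many primes of the form $4\mu+3$.

\Par{2}

For an arbitrary difference $k$ we need three facts from cyclotomy. Let $G$ be
the group of residue classes coprime to $k$, let $n$ be its order, let $\zeta$
be a primitive $k$-th root of unity, and let $R=\Z[\zeta]$.

\smallskip
I. The monic polynomial $\Phi(X)=\prod_{b\in G}(X-\zeta^b)$ has integer
coefficients and is irreducible over the rationals.\footnote{To show that no
circle is involved, I recall \Person{Landau}'s proof \cite{L} of the
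irreducibility. Let $F\in\Z[X]$ be the minimal polynomial of $\zeta$. The
numbers $F(\zeta^j)$ are finite in number, so for $p$ beyond some bound none
of them lies in $pR$ unless it is zero. As
$F(\zeta^{jp})\equiv F(\zeta^j)^p\pmod{pR}$, the equation $F(\zeta^j)=0$
implies $F(\zeta^{jp})=0$ for such $p$. By the Chinese remainder theorem every
class $b\in G$ contains a product of such primes, whence $F(\zeta^b)=0$.}
Hence every $\theta\in R$ is in exactly one way of the form $f(\zeta)$, with
$f\in\Z[X]$ of degree less than $n$. In particular
$dR\cap\Z=d\Z$ for every integer $d$. The maps
$\sigma_b\colon f(\zeta)\mapsto f(\zeta^b)$, for $b\in G$, are automorphisms
of $R$ with $\sigma_b\sigma_c=\sigma_{bc}$. The norm
$N\theta=\prod_{b\in G}\sigma_b\theta$ is a rational integer, being symmetric
in the roots of $\Phi$, and it is not zero if $\theta\ne0$.

\smallskip
II. If $p$ lies in the class $b\in G$, then $f(X)^p\equiv f(X^p)\pmod p$ gives
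\begin{equation}\label{frob}
 \theta^p\equiv\sigma_b\theta\pmod{pR}\qquad\text{for all }\theta\in R .
\end{equation}

\smallskip
III. Let $t=g!$, where $g\ge k$ is so large that $|\Phi(t)|>1$, and let $\ell$
be a prime factor of $\Phi(t)$. Then $\ell$ divides $t^k-1$, so that $\ell>g$.
The rule $f(\zeta)\mapsto f(t)$ defines a homomorphism $\psi$ from $R$ to the
field $\F_\ell$ of residues modulo $\ell$. Applying it to
$\prod_{0<j<k}(1-\zeta^j)=k$, we see that $t$ has exactly the order $k$ modulo
$\ell$, whence $\ell\equiv1\pmod k$. As $g$ is arbitrarily large, this
familiar argument proves the theorem for $a\equiv1\pmod k$.

Moreover $\psi\sigma_b$ takes $f(\zeta)$ to $f(t^b)$, and the $n$ residues
$t^b$ are distinct. A polynomial over $\F_\ell$ of degree less than $n$ is
determined by its values at $n$ points, and these values can be prescribed at
will. We may take its coefficients among $0,1,\dots,\ell-1$, and so we obtain:

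\smallskip
(i) \emph{The $n$ residues $\psi\sigma_b\theta$ can be given any values, by a
$\theta\in R$ all of whose conjugates have absolute value less than $n\ell$.}

(ii) \emph{If these $n$ residues are all zero, then $\theta\in\ell R$.}

\Par{3}

From now on let $a\not\equiv1\pmod k$, so that $n\ge2$, and let $B$ consist of
the $n-1$ classes of $G$ other than $a$. The class $1$ is among them. We fix a
number $\varepsilon$ with $0<\varepsilon<1$. The constants implied by the sign
$O$ may depend on $k$ and $\varepsilon$, but not on the prime $\ell$ of III.
Put
\[
 J=\lceil\varepsilon(\ell-1)\rceil,\qquad K=J^{\,n-2},
\]
and let $E$ be the set of the $K\ell$ systems of integers
$e=(e_b)_{b\in B}$ with
\[
 0\le e_1<\ell,\qquad 0\le e_b<J\quad\text{for }b\ne1 .
\]
The sum of $e_1$ over $E$ is $Kw$. For $b\ne1$ the sum of $e_b$ is
$K\ell(J-1)/2\le\varepsilon Kw$.

For each $u\in E$ we choose, according to (i), a number $\theta_u\in R$ with
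\begin{equation}\label{points}
 \psi\sigma_b\theta_u=u_b\quad\text{for }b\in B,\qquad
 \psi\sigma_a\theta_u=0 .
\end{equation}
The determinant to be studied, with rows indexed by $e$ and columns by $u$, is
\[
 \Delta=\det\Bigl(\ \prod_{b\in B}(\sigma_b\theta_u)^{e_b}\Bigr)_{e,u\in E},
\]
where $0^0=1$. It has three properties which can be read off at once.

In the first place, $\psi$ turns the matrix into
$\bigl(\prod_b u_b^{e_b}\bigr)$. This is the Kronecker product of Vandermonde
matrices on the nodes $0,\dots,\ell-1$ or $0,\dots,J-1$, each of which is
invertible over $\F_\ell$. Hence \emph{$\Delta$ is not zero}, and neither is
the integer $N\Delta$.

In the second place, every conjugate of $\Delta$ is a sum of $(K\ell)!$ terms.
Apart from its sign, each term is a product of at most $(1+n\varepsilon)Kw$
factors of absolute value less than $n\ell$. Since
$\log\,(K\ell)!\le K\ell\log(\ell^n)=O(K\ell^2)$, we get
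\begin{equation}\label{size}
 \frac1n\log|N\Delta|\ \le\ (1+n\varepsilon)Kw\log\ell+O(K\ell^2).
\end{equation}

In the third place, all the $\theta_u$ lie in the kernel $\mathfrak a$ of
$\psi\sigma_a$. The entries of the row $e$ therefore lie in the ideal
$\mathfrak a^{e_1}$, and $\Delta$ lies in $\mathfrak a^{Kw}$. Now
$\sigma_c\mathfrak a$ is the kernel of $\psi\sigma_{ac^{-1}}$, and $ac^{-1}$
runs through $G$ when $c$ does. The product of the $n$ ideals
$\sigma_c\mathfrak a$ is contained in their intersection, and so by (ii) in
$\ell R$. Multiplying the conjugates of $\Delta$ together, we find that
\begin{equation}\label{ell}
 \ell^{Kw}\ \text{ divides }\ N\Delta .
\end{equation}

\Par{4}

Let us now take a prime $p<\ell$ whose class $b$ belongs to $B$, that is, one
which neither divides $k$ nor lies in the given progression. The row $e$
consists of the values of the monomial $Y^e=\prod_{c\in B}Y_c^{e_c}$ at the
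points $Y_c=\sigma_c\theta_u$. We write $e_1=ps+r$ with $0\le r<p$, and
compare this monomial with
\[
 P_e=Y_1^{\,r}\,(Y_1^{\,p}-Y_b)^s\prod_{c\in B,\ c\ne1}Y_c^{e_c}.
\]
By \eqref{frob}, the values of $P_e$ at these points are all divisible by
$p^s$.

Call the row \emph{admissible} if $b=1$, or if $b\neq1$ and $e_b+s<J$. For
such a row the binomial theorem shows that $P_e-Y^e$ is an integral
combination of monomials $Y^{e'}$ with $e'\in E$ and $e'_1<e_1$. We replace
$Y^e$ by $P_e$ in all the admissible rows, proceeding in order of decreasing
$e_1$. Each step adds to a row multiples of other rows which have not yet been
altered, so $\Delta$ does not change. Consequently $\Delta$ is divisible in
$R$ by $p^{\nu_p}$, where $\nu_p$ is the sum of $s$ over the admissible rows,
and
\begin{equation}\label{p}
 p^{\,n\nu_p}\ \text{ divides }\ N\Delta .
\end{equation}

Among the $K$ rows with a given $e_1$, at most $Ks/J$ fail to be admissible,
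since at most $s$ of the $J$ values of $e_b$ are excluded. These $K$ rows
therefore contribute at least $K(s-s^2/J)$ to $\nu_p$. As $s\le\ell/p$ and
$J\ge\varepsilon\ell/2$, summation over the $\ell$ values of $e_1$ gives
\begin{equation}\label{nu}
 \nu_p\ \ge\ K\Bigl(w_p-\frac{2\ell^2}{\varepsilon p^2}\Bigr).
\end{equation}

\Par{5}

It remains to compare the divisors of $N\Delta$ with its size. We abbreviate
\[
 A(x)=\sum_{p<x,\ p\equiv a\,(k)}\frac{\log p}{p},
\]
and denote by $\sum'$ a sum over the primes considered in \S.~4. Since
$N\Delta$ is an integer other than zero, \eqref{ell}, \eqref{p} and
\eqref{nu}, with the convergence of $\sum p^{-2}\log p$, show that
\[
 \frac1n\log|N\Delta|\ \ge\ \frac{Kw}n\log\ell
   +K{\sum}'w_p\log p-O(K\ell^2).
\]
The sum on the right differs from that in \eqref{fact} only by the primes of
the progression and the prime divisors of $k$. Because $w_p\le w/p$, the
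former contribute at most $wA(\ell)$ and the latter $O(\ell^2)$. Thus
\[
 \frac1n\log|N\Delta|\ \ge\
 Kw\Bigl(\frac1n\log\ell+\log\ell-A(\ell)\Bigr)-O(K\ell^2).
\]
If we set this against \eqref{size} and divide by $Kw\ge K\ell^2/4$, there
results
\begin{equation}\label{final}
 A(\ell)\ \ge\ \Bigl(\frac1n-n\varepsilon\Bigr)\log\ell-O(1).
\end{equation}
We take $\varepsilon=1/(2n^2)$. By III the prime $\ell$ may be as large as we
please, so the sum $A$ is unbounded and must have infinitely many terms. The
case $a\equiv1$ having been settled in III, \emph{every progression
$a,\ a+k,\ a+2k,\dots$ with $a$ coprime to $k$ contains infinitely many
primes}, q.~e.~d.

\Par{6}

The formulae of \Person{Dirichlet} give more than the theorem, namely that all
the classes have the same density. To recover this we need \eqref{final} at
every scale. We therefore keep one prime $\ell$ of III fixed, allow the
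constants to depend on it, and let its powers $Q=\ell^h$ play its former part.

The residue $t$ is a simple root of $\Phi$ modulo $\ell$. By
\Person{Hensel}'s lemma it lifts to a root $\tau$ in the ring $\Z_\ell$ of
$\ell$-adic integers. Let $\iota\colon R\to\Z_\ell$ take $f(\zeta)$ to
$f(\tau)$, and let $\psi$ now mean $\iota$ followed by reduction modulo $Q$.
The differences of the $\tau^b$ are units, so (i) and (ii) hold with $Q$ in
place of $\ell$. Inequality \eqref{fact} holds for $Q$, as for any integer.
With $Q$ written for $\ell$ throughout, \S\S.~3--5 then need only two changes.

First, the prime $\ell$ is used in \eqref{ell} and must be left out of
$\sum'$. This costs only $O(Q^2)$ in that sum.

Secondly, we need another reason why $\Delta\ne0$. By row operations we may
replace each power $Y_b^{e_b}$ by $Y_b(Y_b-1)\cdots(Y_b-e_b+1)$. Hence
$\iota\Delta$ is a product of factorials multiplied by
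\[
 \det\Bigl(\ \prod_{b\in B}\binom{\iota\sigma_b\theta_u}{e_b}\Bigr)_{e,u\in E}.
\]
For $v\in\Z_\ell$ and $j<Q$, the residue of $\binom vj$ modulo $\ell$ depends
only on $v$ modulo $Q$. For natural numbers $v$ this follows from
$(1+T)^Q\equiv1+T^Q\pmod\ell$, and for the others by continuity. By
\eqref{points} the last determinant is therefore congruent modulo $\ell$ to
that of the matrix $\bigl(\prod_b\binom{u_b}{e_b}\bigr)$. This is a Kronecker
product of triangular matrices with ones on the diagonal, so its determinant
is $1$, and $\Delta\neq0$.

Thus \eqref{final} holds at every power of $\ell$. Since $A$ never decreases
and $\varepsilon$ is arbitrary, we have
\begin{equation}\label{liminf}
 \liminf_{x\to\infty}\frac{A(x)}{\log x}\ \ge\ \frac1n
\end{equation}
for every $a\not\equiv1$. To include the class $1$, let $q$ be an odd prime
not dividing $k$. Of the $n(q-1)$ classes coprime to $kq$, there are $q-2$
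which lie in the class $1$ modulo $k$ without being the class $1$ modulo $kq$.
Applying \eqref{liminf} to these, we obtain the lower bound
$(q-2)/(n(q-1))$, which tends to $1/n$ as $q$ grows. So \eqref{liminf} holds
for all $n$ classes.

Here, for the first time, we use the theorem of \Person{Mertens}~\cite{Me}
that $\sum_{p<x}p^{-1}\log p=\log x+O(1)$. It shows that no class can exceed
its share when each of the others receives its own. Hence, for every $a$
coprime to $k$, the first of the relations
\[
 \sum_{p<x,\ p\equiv a\,(k)}\frac{\log p}p\ \sim\ \frac1n\log x,\qquad
 \sum_{p\equiv a\,(k)}\frac1{p^{1+\varrho}}\ \sim\ \frac1n\log\frac1\varrho
\]
holds as $x\to\infty$. The second, in which $\varrho$ decreases to zero,
follows from it by partial summation.

\end{document}
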